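\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\prt}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\Large\bf On the multiphase Whitham system and converging dispersive shock waves for the radial nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Whitham system for the defocusing radial nonlinear Schr\"odinger (rNLS) equation is found in closed form for any number of phases and any spatial dimension. Its curvature terms are expressed through the Whitham velocities of two flows of the one-dimensional NLS hierarchy. For the genus one system it is proved that a converging density jump of any size produces, on a short time interval, a dispersive shock wave (DSW) with a harmonic and a solitonic edge. The initial acceleration of the solitonic edge is found exactly. It is also proved, within Whitham theory, that a vacuum ring forms for jumps slightly below the one-dimensional cavitation threshold.
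\end{abstract}

\section{Introduction and main results}

Radially symmetric solutions of the defocusing NLS equation in $d\ge2$ dimensions obey the rNLS equation
\begin{equation}
i\epsilon\prt_t\Psi+\epsilon^2\left(\prt_{rr}+a(r)\prt_r\right)\Psi-|\Psi|^2\Psi=0,\qquad a(r)=\frac{d-1}{r}. \label{rnls}
\end{equation}
For small $\epsilon$ it models the concentric DSWs seen in Bose--Einstein condensates~\cite{Hoefer} and in optics~\cite{Wan}. We write $\Psi=\sqrt\rho\,e^{i\Theta}$. The flow velocity is $U=2\epsilon\prt_r\Theta$ and the sound speed is $c=\sqrt{2\rho}$.

Ablowitz, Cole and Rumanov~\cite{ACR} derived the genus one Whitham system of eq.~(\ref{rnls}) for $d=2$ and solved it numerically for a converging density jump. They modeled the trailing edge by assuming that its speed is constant. They also conjectured that the DSW reaches vacuum for jumps below the planar threshold $\rho_b=4$. Genus one systems without radial symmetry followed in~\cite{ACR2,ABH}. The one in~\cite{ABH} holds in any dimension, and the radial system is recovered there as a reduction. These theories do not cover overlapping wave trains, which are expected when two DSWs meet or when one reflects from the origin. To our knowledge it has also not been shown that the radial system has a DSW solution. This paper addresses both points.

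A wave of genus $N$ is described by Riemann variables $r_1>\dots>r_{2N+2}$. Let $P(\lambda)=\prod_j(\lambda-r_j)$, with $\sqrt P\sim\lambda^{N+1}$ at infinity. The intervals $(r_{2i},r_{2i-1})$ are called gaps. Define polynomials $Q_0,Q_1,Q_2$ by
\begin{equation}
\frac{Q_n}{\sqrt P}=\lambda^n+O(\lambda^{-2})\quad(\lambda\to\infty),\qquad \int_{r_{2i}}^{r_{2i-1}}\frac{Q_n\,d\lambda}{\sqrt{|P|}}=0,\quad i=1,\dots,N+1. \label{Qn}
\end{equation}
Our first result is the rNLS Whitham system for all $N$ and $d$:
\begin{equation}
\prt_tr_j+v_j\prt_rr_j+\frac{d-1}{r}\,g_j=0,\qquad g_j=r_jv_j-w_j, \label{W}
\end{equation}
where
$$
v_j=\frac{Q_1(r_j)}{Q_0(r_j)},\qquad w_j=\frac{Q_2(r_j)}{Q_0(r_j)}.
$$
The $v_j$ are the 1d NLS velocities. The $w_j$ are the velocities of the next flow of the hierarchy, the complex modified KdV equation. For $N=1$, $d=2$, eq.~(\ref{W}) is the system of~\cite{ACR}. The derivation uses only the usual averaging hypothesis, which we state explicitly.

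\begin{theorem}
Let $\Psi^\epsilon$ be smooth solutions of eq.~(\ref{rnls}) in an open subset of $\{r>0\}$, and let $r_1>\dots>r_{2N+2}$ be $C^1$ functions there. Suppose that each polynomial in $(\epsilon\prt_r)^n\Psi^\epsilon$, $n\ge0$, and their conjugates, invariant under phase rotations, converges in distributions as $\epsilon\to0$ to its average over the finite-gap torus with branch points $r_j(r,t)$. Then eq.~(\ref{W}) holds.
\end{theorem}

Next take $N=1$ and the jump of~\cite{ACR}. For $r<r_b$ the medium is at rest with $\rho=1$. For $r\ge r_b$ there is a smooth flow with $\rho=\rho_b=\nu^2>1$ and $U=-2\sqrt2(\nu-1)$ at $r=r_b$. The initial conditions (ICs) are
\begin{equation}
(r_1,r_2,r_3,r_4)=\begin{cases}(r_1^0,\,r_2^0,\,r_4^0,\,r_4^0),& r<r_b,\\ (U+2c,\,r_2^0,\,r_2^0,\,U-2c),& r>r_b,\end{cases} \label{IC}
\end{equation}
with $r_1^0=-r_2^0=2\sqrt2$ and $r_4^0=-2\sqrt2(2\nu-1)$. There are no waves in $r>r_b$, so the common value of $r_2$ and $r_3$ there has no physical meaning, and we have taken it constant. Put
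$$
v_f=-\sqrt2\,\frac{8\nu^2-8\nu+1}{2\nu-1},\qquad R_f(t)=r_b+v_ft.
$$

\begin{theorem}
For every $d\ge2$ and $\rho_b>1$ there are $\ell,T>0$ and locally Lipschitz functions $r_1>r_2\ge r_3\ge r_4$ on $|r-r_b|\le\ell$, $0<t\le T$, which take the values (\ref{IC}), satisfy eq.~(\ref{W}) almost everywhere, and obey
\begin{equation}
|\prt_rr_1|+|\prt_rr_4|\le C,\qquad -C\le\prt_rr_2,\ \prt_rr_3\le C/t. \label{bounds}
\end{equation}
There is a $C^1$ curve $R(t)>R_f(t)$ with $R(0)=r_b$ such that:
\begin{itemize}
\item[(i)] the medium is undisturbed for $r\le R_f$;
\item[(ii)] $r_2>r_3>r_4$ for $R_f<r<R$;
\item[(iii)] $r_2=r_3$ for $r\ge R$, and there $r_{1,4}=U\pm2c$ solve the dispersionless rNLS system;
\item[(iv)] on $r=R(t)$, with $W=(r_2-U)/2$,
\begin{equation}
\frac{dR}{dt}=U+W,\qquad \frac{dr_2}{dt}=a(R)\left[\frac23(c^2-W^2)-UW\right]. \label{edge}
\end{equation}
\end{itemize}
\end{theorem}

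The minimum density of the genus one wave is $(r_1+r_4-r_2-r_3)^2/32$~\cite{ACR}. At the trailing edge $r=R(t)$ it equals $W^2/2$, and $W(0)=\sqrt2(\nu-2)$. The last result concerns the outer flow used in~\cite{ACR}, the stationary subsonic one, for which $r^{d-1}c^2U$ and $U^2/2+c^2$ are constant. Let $a_b=(d-1)/r_b$.

\begin{theorem}
Let the outer flow be stationary and $1<\rho_b<4$. For the solution constructed in Theorem 2,
\begin{align}
R''(0)&=a_b\left[(\nu-1)\left(\frac{2(3\nu-2)}{3}-\frac{\nu^2}{3\nu-2}\right)+\frac\varphi4\right], \label{acc}\\
W'(0)&=a_b\left[(\nu-1)\left(\frac{2(3\nu-2)}{3}+\frac{\nu^2}{3\nu-2}\right)-\frac\varphi4\right]>0, \label{Wp}
\end{align}
where $\varphi(\nu)$ is given by the quadrature (\ref{phi}) and satisfies
\begin{equation}
0\le\frac\varphi4\le\frac{\nu(\nu-1)^2(6\nu-1)}{6\nu^2-3\nu-1}. \label{phib}
\end{equation}
Moreover, there are $\rho_*<4$ and $T_1>0$ with the following property. For $\rho_*<\rho_b<4$, $W$ first vanishes at a time $t_v$ with
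\begin{equation}
\frac{4-\rho_b}{11a_b}\le t_v\le\frac{4-\rho_b}{6a_b}<T_1, \label{tv}
\end{equation}
and the DSW contains a vacuum ring at all times between $(4-\rho_b)/(6a_b)$ and $T_1$.
\end{theorem}

The derivation of eq.~(\ref{W}) follows the multiphase averaging of~\cite{FFM,ForLee} and its extension to perturbed equations~\cite{FM,Kam}. The new point is that the curvature term can be evaluated exactly. A force term of similar structure appears in generalized hydrodynamics with variable coupling~\cite{BAC}.

The classical theory of generalized Riemann problems~\cite{LiYu} does not give Theorem 2. Two velocities coincide at each edge, and at the solitonic edge the coefficients are not Lipschitz. We use gradient equations in the manner of Lax~\cite{Lax} and one-sided bounds of Oleinik type~\cite{Oleinik}.

Eq.~(\ref{edge}) is the soliton limit of the Whitham system~\cite{ACR,ABH}. On a medium at rest it is the ring dark soliton law of~\cite{KY,KK}. That a DSW edge obeys the law of an isolated soliton is not automatic, since it can fail for bores over topography~\cite{EGK}.

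The scope of the results is as follows. We do not prove the averaging hypothesis, so Theorems 2 and 3 are statements about the Whitham system. They are local in time, and uniqueness is not claimed. Theorem 3 shows that cavitation occurs below $\rho_b=4$, but it does not reach the values $\rho_b\approx2.5$--$3$ suggested in~\cite{ACR}.

The paper is arranged as follows. Section 2 derives an exact balance law, and section 3 averages it to prove Theorem 1. Theorem 2 is proved in section 4 and Theorem 3 in section 5. Section 6 concludes. Appendix A establishes the properties of the genus one coefficients that are used.

\section{Whitham approach: setup, exact balance law}

Put $q=\Psi/\sqrt2$. In this section and the next, a prime denotes $\epsilon\prt_r$. Eq.~(\ref{rnls}) becomes
\begin{equation}
\epsilon\prt_tq=iq''-2i|q|^2q+i\epsilon a\,q'. \label{q}
\end{equation}
Define formal series $h=1+O(\lambda^{-2})$ and $f=O(\lambda^{-1})$ by
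\begin{equation}
f'=\frac{i\lambda}{2}f+2qh,\qquad h^2-f\bar f=1, \label{hf}
\end{equation}
where the bar conjugates the coefficients. These coefficients are polynomials in $q,\bar q$ and their derivatives, and $h'=q\bar f+\bar qf$. With $s=i(q\bar f-\bar qf)$, the first terms are
\begin{equation}
f=\frac{4iq}{\lambda}+\frac{8q'}{\lambda^2}+\dots,\quad h=1+\frac{4\rho}{\lambda^2}+\frac{h_3}{\lambda^3}+\dots,\quad s=\frac{4\rho}{\lambda}+\frac{h_3}{2\lambda^2}+\dots, \label{exp}
\end{equation}
where $h_3=16i(q\bar q'-\bar qq')$. Differentiating $h'$ and $s$ by means of eq.~(\ref{hf}) gives
\begin{equation}
q'\bar f+\bar q'f=h''+\frac{\lambda s}{2}-2\rho h,\qquad i(q'\bar f-\bar q'f)=s'-\frac\lambda2h'. \label{ids}
\end{equation}

The $n$-th flow of the 1d NLS hierarchy acts on these series by~\cite{GH}
\begin{equation}
\dot h=\beta\bar f+\bar\beta f,\qquad \dot f=2i\alpha f+2\beta h, \label{flow}
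\end{equation}
where $\alpha=\alpha_n$ and $\beta=\beta_n$ are the polynomial parts of $\lambda^{n+1}h$ and $-i\lambda^{n+1}f$. With each flow we associate the current
$$
J_n=\frac{1}{n+1}\left[h\,\prt_\lambda\alpha_n-\frac i2\left(\bar f\,\prt_\lambda\beta_n-f\,\prt_\lambda\bar\beta_n\right)\right].
$$
From eqs.~(\ref{exp}) and (\ref{ids}),
\begin{equation}
J_0=h,\qquad J_1=\lambda h-s,\qquad J_2=(\lambda^2+4\rho)h-2\lambda s-\frac43h'', \label{J}
\end{equation}
and $J_n=\lambda^n+O(\lambda^{-2})$ in all three cases.

The first two terms on the right of eq.~(\ref{q}) are $-1/8$ times the flow $n=1$, which corresponds to $\beta=-\lambda q/2+iq'$. By eqs.~(\ref{flow}) and (\ref{ids}) they contribute $-J_1'$ to $\epsilon\prt_th$.

To treat the last term of eq.~(\ref{q}), let $\delta q$ be any variation and set $\Omega=(\delta f\,\prt_\lambda\bar f-\delta\bar f\,\prt_\lambda f)/h$. Apply $\delta$ and $\prt_\lambda$ to eq.~(\ref{hf}). The homogeneous parts of the two resulting linear equations cancel in $\Omega'$, and the forcing terms give
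$$
\Omega'=2(\delta q\,\prt_\lambda\bar f-\delta\bar q\,\prt_\lambda f)-i\,\delta h.
$$
For $\delta q=iaq'$ this reads $\delta h=2a\,\prt_\lambda(q'\bar f+\bar q'f)+i\Omega'$. By eqs.~(\ref{ids}) and (\ref{J}),
$$
2(q'\bar f+\bar q'f)=\lambda J_1-J_2+\frac23h''.
$$
Hence every smooth solution of the rNLS equation satisfies the exact balance law
\begin{equation}
\prt_tJ_0+\prt_rJ_1=a\,\prt_\lambda(\lambda J_1-J_2)+\frac23\epsilon^2a\,\prt_{rr}\prt_\lambda h+i\epsilon\,\prt_r\Omega. \label{bal}
\end{equation}
The coefficients of $\Omega$ are phase-invariant differential polynomials multiplied by functions $(\epsilon\prt_r)^na$.

\section{Whitham equations in Riemann-type variables}

We use the following facts of finite-gap theory~\cite{Previato,GH}. For given $r_j$, the potentials for which $H=h\sqrt P$ and $F=f\sqrt P$ are polynomials in $\lambda$ form an $(N+1)$-dimensional torus, on which all flows of the hierarchy are linear. Let $\av{\cdot}$ be the average over this torus. Derivatives along the flows have zero average.

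We claim that
\begin{equation}
\av{J_n}=Q_n/\sqrt P,\qquad n=0,1,2. \label{avJ}
\end{equation}
The product $\av{J_n}\sqrt P$ is a real polynomial, and the behavior at infinity was found above. It remains to check the gap integrals in eq.~(\ref{Qn}).

On a closed gap $F\ne0$. Indeed $|F|^2=H^2-P>0$ inside the gap, and a zero of $F$ at an endpoint would be a double zero of $P=H^2-F\bar F$. By eq.~(\ref{flow}), both functions $\chi=(H-\sqrt P)/F$ and $\tilde\chi=(H+\sqrt P)/F$ solve $\dot\chi=\bar\beta-2i\alpha\chi-\beta\chi^2$. Differentiating this equation in $\lambda$ gives
$$
\prt_\lambda(i\alpha+\beta\chi)+\left(\frac{\prt_\lambda\chi}{\chi-\tilde\chi}\right)^{\!\displaystyle\cdot}=i(n+1)J_n.
$$
In a gap $i\av{J_n}$ is real, so $i(n+1)\av{J_n}=\prt_\lambda\mathrm{Re}\av{\beta\chi}$ there. At an endpoint $\chi=H/F$, and $2\,\mathrm{Re}(\beta\chi)$ is the derivative of $\ln|F|$ along the flow. Thus $\mathrm{Re}\av{\beta\chi}$ vanishes at both endpoints, and the gap integrals are zero.

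A real polynomial with zero gap integrals has a root inside each of the $N+1$ gaps. Therefore eq.~(\ref{Qn}) determines $Q_n$ uniquely, which proves eq.~(\ref{avJ}). For the same reason $Q_0(r_j)\ne0$.

Under the hypothesis of Theorem 1 the last two terms of eq.~(\ref{bal}) tend to zero in distributions, at each order in $1/\lambda$. We obtain
\begin{equation}
\prt_t\frac{Q_0}{\sqrt P}+\prt_r\frac{Q_1}{\sqrt P}=a\,\prt_\lambda\frac{\lambda Q_1-Q_2}{\sqrt P}. \label{FFM}
\end{equation}
Both sides are algebraic in $\lambda$, so the identity extends from infinity to all $\lambda$. The coefficients of $(\lambda-r_j)^{-3/2}$ give
$$
Q_0(r_j)\,\prt_tr_j+Q_1(r_j)\,\prt_rr_j=-a\left(r_jQ_1(r_j)-Q_2(r_j)\right).
$$
This is eq.~(\ref{W}), and Theorem 1 is proved.

Conversely, suppose eq.~(\ref{W}) holds. The difference of the two sides of eq.~(\ref{FFM}) is then a polynomial of degree less than $N$ divided by $\sqrt P$, with zero periods around the gaps, so it vanishes. Thus the $2N+2$ equations (\ref{W}) imply all the averaged balance laws.

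Now let $N=1$, and put
$$
e_1=\sum_jr_j,\qquad e_2=\sum_{j<k}r_jr_k,\qquad V=\frac{e_1}{4},\qquad\sigma_j=e_1-r_j.
$$
The derivatives of $\sqrt P$ and $\lambda\sqrt P$ have zero gap integrals. Comparing expansions at infinity gives
$$
\frac{\prt_\lambda P}{2}=2Q_1-\frac{e_1}{2}Q_0,\qquad P+\frac{\lambda\,\prt_\lambda P}{2}=3Q_2-e_1Q_1+\left(\frac{e_2}{2}-\frac{e_1^2}{8}\right)Q_0.
$$
Setting $\lambda=r_j$ and eliminating $w_j$, we find
\begin{equation}
g_j=-\frac{\sigma_jv_j}{3}+\frac{e_1r_j+e_2}{6}-\frac{e_1^2}{24}. \label{g1}
\end{equation}
This agrees with eq.~(1.3) of~\cite{ACR}.

Two limits will be needed. If $r_3=r_4$ and $r_1+r_2=0$, all $g_j$ vanish. If $r_2=r_3$, then with $r_{1,4}=U\pm2c$ and $r_2=U+2W$,
\begin{equation}
\begin{gathered}
v_{1,4}=U\pm c,\qquad g_1=-g_4=cU,\\
v_2=v_3=U+W,\qquad g_2=g_3=UW-\tfrac23(c^2-W^2).
\end{gathered}\label{sol}
\end{equation}
In this limit the equations for $r_1$ and $r_4$ are the dispersionless rNLS system.

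\section{Initial value problem for the converging DSW}

From now on $N=1$. We write $\prt_k=\prt/\prt r_k$ and
$$
\gamma=r_2-r_3,\quad \mu_j=v_j-V,\quad \zeta_j=r_j-2\mu_j,\quad p_j=\prt_rr_j,\quad D_j=\prt_t+v_j\prt_r.
$$
Let $\Delta=r_2^0-r_4^0$. Let $\mathcal B$ be the set where $r_4\le r_3<r_2$ and $|r_j-r_j^0|\le\min(\Delta/8,1/4)$ for $j=1,2,4$. On $\mathcal B$ we have $r_1+2r_2\le-2$.

The coefficients $v_j,g_j$ are smooth for $\gamma>0$, also across $r_3=r_4$, and continuous up to $\gamma=0$. Appendix A shows that for $k\ne j$
\begin{gather}
\prt_kv_j=\left(1-\frac{\mu_j}{\mu_k}\right)\frac{\zeta_j-r_k}{4(r_j-r_k)}, \label{dv}\\
\prt_kg_j=-\frac{\sigma_j}{3}\prt_kv_j+\frac{\zeta_j-r_k}{6}=-\pi_{jk}\,\prt_kv_j,\qquad \pi_{jk}=\frac{\sigma_j}{3}-\frac{2\mu_k(r_j-r_k)}{3(\mu_k-\mu_j)}, \label{dg}
\end{gather}
and that the following hold on $\mathcal B$.
\begin{itemize}
\item[(A)] The functions $\mu_j$, $g_j$, $\pi_{jk}$ are bounded, $\mu_1,-\mu_4\ge1/C$, $\mu_2>0>\mu_3$, and $v_j-v_k\ge(r_j-r_k)/2$ for $j<k$.
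\item[(B)] $\prt_jv_j>0$, and it is bounded for $j=1,4$. Also $\prt_3v_2,\ \prt_2v_3,\ \prt_3v_1\le0\le\prt_3v_4$.
\item[(C)] For $j=2,3$, the derivatives $\prt_1v_j$ and $\prt_4v_j$ are nonnegative and their sum is at most $3/4$.
\item[(D)] $\pi_{23},\pi_{32}\le(r_1+2r_2)/3\le-2/3$, and $\pi_{13}<0$.
\item[(E)] $\mu_2/|\mu_3|$ lies between two positive constants, and $|g_2-g_3|\le C(v_2-v_3)\le C\gamma\ln(C/\gamma)$.
\end{itemize}

\subsection{Regularized initial conditions}

We pose the problem on the whole line. Modify $a$ outside $|r-r_b|\le r_b/2$ so that it is smooth, positive, and constant for large $|r|$. Put $\kappa=\frac23\inf a$.

Let $0<\eta<\ell<r_b/4$, and choose smooth ICs as follows.
\begin{itemize}
\item $r_2\equiv r_2^0$.
\item $r_3$ increases from $r_4^0$ to $r_2^0-\eta$ on $[r_b-\eta,r_b]$ and is constant elsewhere.
\item $r_1=r_1^0$ and $r_4=r_4^0$ for $r\le r_b$. For $r>r_b$ their derivatives are those of the given flow, multiplied by a cutoff that equals 1 on $[r_b+\eta,r_b+\ell]$ and vanishes outside $(r_b,r_b+2\ell)$.
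\end{itemize}

The system is diagonal, so it has a smooth solution for a short time. This solution persists while the $p_j$ are bounded and the values stay in a compact subset of $\mathcal B$ relative to the condition $\gamma>0$. The $p_j$ vanish for large $|r|$. Along characteristics,
\begin{equation}
D_jr_k=(v_j-v_k)p_k-ag_k. \label{Djk}
\end{equation}
In particular $D_jr_j$ is bounded. So for small $\ell$ and $T$ the variables $r_1,r_2,r_4$ stay as close to $r_j^0$ as we wish. Also
\begin{align}
D_2\gamma&=-(v_2-v_3)p_3-a(g_2-g_3), \label{gam}\\
D_4(r_3-r_4)&=-(v_3-v_4)p_3-a(g_3-g_4). \label{gap}
\end{align}
The right sides are $O\big((1+|p_3|)\gamma\ln(C/\gamma)\big)$ and $O\big((1+|p_3|)(r_3-r_4)\big)$, respectively. Hence $r_3\ge r_4$ is preserved, and $\gamma$ stays away from zero while $p_3$ is bounded. It remains to bound the $p_j$ on a time interval independent of $\eta$.

\subsection{Gradient estimates}

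Translating all $r_k$ by the same amount shows that $\sum_k\prt_kv_j=1$ and, by eq.~(\ref{g1}), that $\sum_k\prt_kg_j=r_j-v_j$. Differentiate eq.~(\ref{W}) in $r$ and use these sums and eq.~(\ref{dg}). The result is
\begin{equation}
D_jp_j=-p_j^2-\sum_{k\ne j}\prt_kv_j\,(p_k-p_j)(p_j-a\pi_{jk})-a(r_j-v_j)p_j-g_j\prt_ra. \label{G}
\end{equation}

We use a continuity argument. Suppose that on a subinterval $[0,T']$ of $[0,T]$
\begin{equation}
p_2,p_3\ge-\kappa,\qquad p_1\ge-M,\qquad |p_4|\le M, \label{boot}
\end{equation}
where $M\ge1$ and $MT\le1$. We show that these bounds improve. The constants $C$ do not depend on $\eta$, $\ell$, $M$, or on an upper bound for the initial $p_1$. Constants $C_M$ may depend on $M$.

Note first that
\begin{equation}
\int|p_k|\,dt\le C \label{cross}
\end{equation}
along any piece of a $j$-characteristic on which $|v_j-v_k|\ge1/C$. Indeed $|p_k|\le p_k+2(\kappa+M)$, and eq.~(\ref{Djk}) bounds the integral of $|v_j-v_k|\,p_k$.

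\medskip\noindent{\it Step 1: bounds for $p_1$ and $p_4$.}
Let $j=1$, or let $j=4$ and $r_3-r_4\ge\Delta/4$. Then $|r_j-r_k|\ge1/C$ for all $k\ne j$. The derivatives $\prt_2v_j$ and $\prt_3v_j$ are unbounded as $\gamma\to0$, but $\mu_k\prt_kv_j$ is bounded by eq.~(\ref{dv}).

Put $z_j=p_j-a\sigma_j/3$ and $\Lambda_j=1+\sum_{k\ne j}|p_k|$. Differentiating eq.~(\ref{W}) and using the first form of eq.~(\ref{dg}) gives
$$
D_jz_j=-\prt_jv_j\,p_j^2-z_j\sum_{k\ne j}\prt_kv_j\,p_k+O(\Lambda_j+|z_j|).
$$
Since $\prt_k\mu_j=\prt_kv_j-1/4$ and $\sum_k\prt_k\mu_j=0$, eq.~(\ref{Djk}) gives
$$
D_j\mu_j=\sum_k\prt_k\mu_j\left[(\mu_j-\mu_k)p_k-a(g_k-g_2)\right]=\mu_j\sum_{k\ne j}\prt_kv_j\,p_k+O(\Lambda_j).
$$
Here we used that $(g_3-g_2)\prt_3\mu_j$ is bounded, which follows from (E). The unbounded terms cancel in the equation for the product $y_j=\mu_jz_j$:
\begin{equation}
D_jy_j=-\mu_j\,\prt_jv_j\,p_j^2+O\big((1+|y_j|)\Lambda_j\big). \label{y}
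\end{equation}
By (A) and eq.~(\ref{cross}), $\int\Lambda_j\,dt\le C$.

If $j=4$, or if $j=1$ and $y_1<0$, the first term in eq.~(\ref{y}) is $O((1+|y_j|)M)$. Since $MT\le1$, Gronwall's inequality gives $|y_j|\le C$. If $j=1$ and $y_1>0$, the first term is negative by (B). Thus
$$
-C\le p_1\le C\big(1+\max_rp_1(r,0)\big),
$$
and $|p_4|\le C$ along a 4-characteristic until $r_3-r_4$ first drops to $\Delta/4$.

By eqs.~(\ref{gap}) and (\ref{boot}), $D_4(r_3-r_4)\le C$. So from that moment on (or from $t=0$, if $r_3-r_4\le\Delta/4$ initially) we have $r_3-r_4\le\Delta/2$, provided $T$ is small. Then $\gamma\ge\Delta/4$, all coefficients have bounded derivatives, and eq.~(\ref{G}) gives
$$
D_4p_4=-\prt_3v_4\,p_3\,(p_4-a\pi_{43})+O\big((1+|p_4|)(1+|p_1|+|p_2|+|p_4|)\big).
$$
When $p_3>0$ and $|p_4|>\sup|a\pi_{43}|$, the first term decreases $|p_4|$, by (B). When $p_3\le0$ it is $O(1+|p_4|)$. Eq.~(\ref{cross}) for $k=1,2$ therefore gives $|p_4|\le C$ again.

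We now fix $M$ to be twice the constant found in this step.

\medskip\noindent{\it Step 2: lower bound for $p_2$ and $p_3$.}
With a constant $B$ to be chosen, consider the minimum of $p_j-Br_1$ over $r$ and $j\in\{2,3\}$. Take $\ell$ and $T$ so small that the oscillation of $Br_1$ is at most $\kappa/4$. Since $p_j=0$ for large $|r|$, we have $|p_j|\le\kappa$ at a minimizing pair $(r,j)$.

Let $k$ be the other index in $\{2,3\}$. At this point $p_k\ge p_j$. Also $p_j-a\pi_{jk}\ge0$ by (D), and $\prt_kv_j\le0$ by (B). So the only term of eq.~(\ref{G}) with an unbounded coefficient is nonnegative. With (C) and eq.~(\ref{Djk}) we get
$$
D_j(p_j-Br_1)\ge B(v_1-v_j)p_1-C|p_1|-C(1+M+B).
$$
Choose $B$ so that $B(v_1-v_j)\ge C$ on $\mathcal B$. This choice does not depend on $\ell$ or $M$. Since $p_1\ge-M$, the minimum decreases at a rate at most $C_M$. Initially $p_2,p_3\ge0$. Hence
$$
p_2,p_3\ge-\kappa/4-C_Mt\ge-\kappa/2
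$$
for small $T$. Steps 1 and 2 improve all the bounds (\ref{boot}).

\medskip\noindent{\it Step 3: upper bound for $p_2$ and $p_3$.}
Let $p(t)$ be the maximum of $p_j$ over $r$ and $j\in\{2,3\}$. At a maximizing pair the term with the unbounded coefficient is nonpositive, by (B) and (D). For $p\ge\sup|a\pi_{j1}|$, eq.~(\ref{G}) and (C) give
$$
\frac{dp}{dt}\le-(1-\prt_1v_j-\prt_4v_j)\,p^2+C_M(1+p)\le-\frac{p^2}{4}+C_M(1+p).
$$
So $p$ stays bounded for each $\eta$, and $p\le C_M/t$ uniformly in $\eta$.

\medskip
The regularized solutions therefore exist on a common interval $[0,T]$ and satisfy (\ref{bounds}). Besides $d$ and $r_b$, the time $T$ depends only on a compact range for $\rho_b$, on initial bounds for $|p_4|$ and $-p_1$, and on the modulus of continuity of the initial $r_1$. This will be used in section 5.

\subsection{Passage to the limit and the two edges}

Along a sequence $\eta\to0$ the solutions converge locally uniformly for $t>0$, and their derivatives converge weakly-$*$. The coefficients are continuous up to $\gamma=0$, so the limit satisfies eq.~(\ref{W}) almost everywhere. In the limit $r_1,r_4$ are Lipschitz down to $t=0$, and $|r_2-r_2^0|\le Ct$. By a characteristic of the limit solution we mean a uniform limit of characteristics. One of each family passes through every point, and $D_jr_j=-ag_j$ holds along it.

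The inner state is an exact solution, and its smallest characteristic speed is $v_f$. By uniqueness of smooth solutions it persists for $r\le R_f(t)-\eta$. This proves (i).

Let $R(t)$ be the limit of the 2-characteristics issuing from $r_b$. To their right $\gamma=\eta$ initially. By eq.~(\ref{gam}), (E) and $p_3\ge-\kappa$, we have $D_2\gamma\le C\gamma\ln(C/\gamma)$. So $\gamma$ is at most a constant times a positive power of $\eta$ there. Hence $\gamma=0$ for $r\ge R(t)$, and eq.~(\ref{sol}) gives (iii) and (iv). On $\mathcal B$ one checks that $v_2\ge V\ge v_f+3\Delta/8$, so $R>R_f$. Together with (i) and (iii), the continuity at $t=0$ noted above shows that the ICs are attained.

Suppose that $\gamma=0$ at a point with $r<R(t)$. Since $|D_2\gamma|\le(C/t)\gamma\ln(C/\gamma)$, $\gamma$ vanishes on the whole backward 2-characteristic. This curve cannot start at $r<r_b$, where $\gamma=\Delta$, so it starts at $r_b$. Its position and the value of $r_2$ on it then solve eq.~(\ref{edge}) with the initial values $(r_b,r_2^0)$. That system is Lipschitz, because $r_1$ and $r_4$ are. The curve therefore coincides with $R$, a contradiction.

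Suppose that $r_3=r_4$ at a point with $r>R_f(t)$. By eq.~(\ref{gap}), $r_3=r_4$ on the whole backward 4-characteristic $X(t)$. This curve starts at $r_b$: to the right of $r_b$ we have $r_3>r_4$, and characteristics from the left of $r_b$ remain in $r<R_f$. Put $e=X-R_f\ge0$. Since $v_1,v_2\ge v_f+3\Delta/8$, the backward 1- and 2-characteristics from $X(t)$ reach $R_f$ or $t=0$ within a time $Ce$. So $|r_1-r_1^0|+|r_2-r_2^0|\le Ce$ on $X$. As $g_4$ vanishes when $r_3=r_4$ and $r_1+r_2=0$, along $X$ we have
$$
\left|\frac{de}{dt}\right|+\left|\frac{dr_4}{dt}\right|\le C\left(e+|r_4-r_4^0|\right).
$$
Hence $e\equiv0$, again a contradiction. This proves (ii) and completes the proof of Theorem 2.

{\it Remark.} The direction of propagation enters through (D). The argument does not apply to a diverging DSW.

\section{Trailing edge dynamics}

For the stationary outer flow, eq.~(\ref{sol}) gives
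\begin{equation}
p_1=-\frac{acU}{U+c}>0,\qquad p_4=\frac{acU}{U-c}. \label{stat}
\end{equation}
As $\rho_b\to4$ the flow becomes sonic at $r_b$, and $p_1$ is unbounded. However, the mass flux $c^2|U|$ is strictly increasing in $|U|$ on the subsonic branch. So $U$, $c$ and $p_4$ are jointly continuous in $(\rho_b,r)$ for $1<\rho_b\le4$, $r\ge r_b$. By section 4.2, $T$ can be taken the same for all $2\le\rho_b<4$.

In the formulas below $U,c,W$ denote the initial edge values
$$
U=-2\sqrt2(\nu-1),\qquad c=\sqrt2\,\nu,\qquad W=\sqrt2(\nu-2).
$$
The initial edge velocity is $v_s=U+W=-\sqrt2\,\nu$. We expand $r_2$, $r_4$ and $r_1$ on $r=R(t)$ for small $t$.

Eq.~(\ref{edge}) gives directly
\begin{equation}
r_2=r_2^0+\frac43(\nu-1)(3\nu-2)\,a_bt+o(t). \label{r2}
\end{equation}

The backward 4-characteristic from the edge lies in $r\ge R$ and starts at $r_b+(c+W)t+o(t)$. By eqs.~(\ref{sol}) and (\ref{stat}),
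\begin{equation}
r_4=r_4^0+\left[(c+W)\frac{cU}{U-c}+cU\right]a_bt+o(t)=r_4^0-\frac{4\nu^2(\nu-1)}{3\nu-2}\,a_bt+o(t). \label{r4}
\end{equation}

The backward 1-characteristic from the edge crosses the DSW and meets $R_f$ at some time $\tau t$. Thus $r_1-r_1^0=-\int_{\tau t}^tag_1\,dt'$. Inside the DSW, $r_1,r_2,r_4$ differ from $r_j^0$ by $o(1)$.

Consider the states $(r_1^0,r_2^0,r_3,r_4^0)$. By (B), (D) and eq.~(\ref{dg}), both $v_1$ and $g_1$ are nonincreasing in $r_3$. Their values at $r_3=r_4^0$ and $r_3=r_2^0$ then show that
$$
v_1\ge U+c,\qquad 0\le-g_1\le c|U|=4\nu(\nu-1).
$$
The first inequality bounds the crossing time:
$$
1-\tau\le\frac{v_s-v_f}{U+c-v_f}+o(1)=\frac{(\nu-1)(6\nu-1)}{6\nu^2-3\nu-1}+o(1).
$$
Therefore
\begin{equation}
-o(t)\le r_1-r_1^0\le\frac{4\nu(\nu-1)^2(6\nu-1)}{6\nu^2-3\nu-1}\,a_bt+o(t). \label{r1}
\end{equation}
The error terms in eqs.~(\ref{r2})--(\ref{r1}) involve only the moduli of continuity of the coefficients and of the initial $r_1,r_4,p_4$. They are therefore uniform for $2\le\rho_b<4$.

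To find the exact coefficient in eq.~(\ref{r1}), fix $\rho_b$ and rescale $r-r_b$ and $t$ by a common factor tending to zero. By (\ref{bounds}) the rescaled solutions have locally uniform limit points. In each of them $r_1,r_2,r_4$ are constant, and $r_3$ is constant on straight 3-characteristics. Inside the wedge $v_f<\xi<v_s$, where $\xi=(r-r_b)/t$, these lines come from the vertex, so $v_3=\xi$. Since $\prt_3v_3>0$, the limit is unique. It is the planar DSW of~\cite{GK}.

A 1-characteristic of this limit satisfies $d\ln t=d\xi/(v_1-\xi)$. Hence $r_1=r_1^0+\varphi\,a_bt+o(t)$ on the edge, where
\begin{equation}
\varphi=\int_{v_f}^{v_s}\frac{-g_1}{v_1-\xi}\exp\left(-\int_\xi^{v_s}\frac{d\xi'}{v_1-\xi'}\right)d\xi \label{phi}
\end{equation}
and $v_1,g_1$ are evaluated on the planar DSW. Eq.~(\ref{r1}) now gives (\ref{phib}).

On the edge, $4R'=r_1+2r_2+r_4$ and $4W=2r_2-r_1-r_4$. This yields the formulas (\ref{acc}) and (\ref{Wp}). The sum in the large parentheses of eq.~(\ref{Wp}) is at least $2\sqrt{2/3}\,\nu>\nu$, while $\varphi/4\le\nu(\nu-1)$. So $W'(0)>0$, and the edge soliton initially deepens for every $1<\rho_b<4$.

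Finally, let $\rho_b$ be close to 4. At $\nu=2$ the first term in the brackets of eq.~(\ref{Wp}) equals $11/3$, and the upper bound in (\ref{phib}) equals $22/17$. By the uniformity of eqs.~(\ref{r2})--(\ref{r1}), there are $\rho_*<4$ and $T_1>0$ such that
$$
2.3\,a_bt\le W(t)-W(0)\le3.7\,a_bt\qquad\text{for }\rho_*<\rho_b<4,\quad 0\le t\le T_1.
$$
Since $-W(0)=\sqrt2(4-\rho_b)/(2+\nu)$, this gives (\ref{tv}) after increasing $\rho_*$ if necessary. It also shows that $W>0$ between the times $(4-\rho_b)/(6a_b)$ and $T_1$.

The continuous function $r_1+r_4-r_2-r_3$ equals $4\sqrt2$ at $r=R_f$ and $-4W$ at $r=R$. When $W>0$ it vanishes at some radius inside the DSW, and there the minimum density is zero. Theorem 3 is proved.

{\it Remark.} By eqs.~(\ref{acc}) and (\ref{phib}), $R''(0)$ is negative for $\rho_b$ near 1 and positive for $1.27\le\rho_b<4$. So the trailing edge speed is not constant at leading order in $\epsilon$. The acceleration is small, however, for the parameters of~\cite{ACR}. For $d=2$, $r_b=15$ and $\rho_b=2$, the same formulas give $0.016<R''(0)<0.035$, while $|v_s|=2$. This is consistent with the nearly uniform motion reported there.

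\section{Conclusion}

The rNLS Whitham system has been obtained for every genus and dimension. Curvature enters only through the terms $(d-1)(r_jv_j-w_j)/r$. In genus one the system has a converging DSW solution for a jump of any size. Its front moves at the planar speed, and its trailing edge follows the ring soliton law on a background that the DSW itself modifies. For jumps slightly below the planar threshold this motion produces a vacuum ring.

Several questions remain open: uniqueness of the DSW solution, its continuation until the front reaches the origin, the smallest jump that leads to cavitation, and the convergence of rNLS solutions to the modulated wave. The genus two case of eq.~(\ref{W}) is the natural starting point for describing the reflected wave train.

\appendix
\section{Formulas for the genus one coefficients}

Formulas at $r_3=r_4$ are understood as limits. The 1d NLS velocities~\cite{GK,Pavlov}, see eq.~(4.2) of~\cite{ACR}, can be written as
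$$
\mu_j=-\frac{L}{4\prt_jL},\qquad L=\int_{r_2}^{r_1}\frac{d\lambda}{\sqrt{|P|}}=\int_{r_4}^{r_3}\frac{d\lambda}{\sqrt{|P|}}.
$$
Let $[\,\cdot\,]_j$ denote the mean, with weight $|P|^{-1/2}$, over the gap of which $r_j$ is not an endpoint. Differentiating under the integral sign gives
\begin{equation}
\frac{1}{2\mu_j}=\left[\frac{1}{r_j-\lambda}\right]_j,\qquad \prt_jv_j=\frac{L\,\prt_j^2L}{4(\prt_jL)^2}=\frac34\,\frac{[(r_j-\lambda)^{-2}]_j}{[(r_j-\lambda)^{-1}]_j^2}. \label{mean}
\end{equation}
Thus $\zeta_j$ lies in that gap:
\begin{equation}
r_4\le\zeta_1,\zeta_2\le r_3,\qquad r_2\le\zeta_3,\zeta_4\le r_1. \label{zeta}
\end{equation}
The substitution $2\lambda=r_3+r_4+(r_3-r_4)\cos\theta$ in the lower gap shows that the coefficients are smooth across $r_3=r_4$.

Writing $L$ as a contour integral gives $2(r_j-r_k)\prt_j\prt_kL=\prt_jL-\prt_kL$. Substituting this into the derivative of $\mu_j$ yields eq.~(\ref{dv}). Eq.~(\ref{dg}) then follows by differentiating eq.~(\ref{g1}).

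\medskip\noindent{\it Properties (A) and (B).}
By the Cauchy--Schwarz inequality, the function $x\mapsto1/[(x-\lambda)^{-1}]_j$ has derivative at least 1 outside the gap. Hence $\mu_1-\mu_2\ge(r_1-r_2)/2$ and $\mu_3-\mu_4\ge(r_3-r_4)/2$. For $j\le2<k$, (\ref{zeta}) gives $\mu_j\ge(r_j-r_3)/2$ and $-\mu_k\ge(r_2-r_k)/2$. This proves the inequalities in (A), and also that $|\pi_{jk}|\le(|\sigma_j|+4|\mu_k|)/3$. Property (B) is read off from eqs.~(\ref{mean}), (\ref{zeta}) and (\ref{dv}).

\medskip\noindent{\it Property (C).}
The reflection $r_j\mapsto-r_{5-j}$ exchanges the cases $j=2$ and $j=3$. So it is enough to treat $j=2$ for arbitrary $r_1>r_2>r_3>r_4$.

Put $x=2\mu_2/(r_2-r_4)\in[0,1]$. Since $|\mu_4|\ge(r_2-r_4)/2$, eq.~(\ref{dv}) gives
$$
0\le4\prt_4v_2\le(1+x)(1-x)\le1.
$$
For $\prt_1v_2$, let $\vartheta=E(m)/K(m)$ be the ratio of the complete elliptic integrals, with
$$
m'=1-m=\frac{\gamma(r_1-r_4)}{(r_1-r_3)(r_2-r_4)}.
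$$
Put $Y=(r_1-r_3)/\gamma$, so that $Y>1/m'$. The explicit velocities~\cite{ACR} are
\begin{equation}
\mu_1=\frac{r_1-r_2}{2\left(1-\vartheta/(m'Y)\right)},\qquad \mu_2=\frac{r_1-r_2}{2(Y\vartheta-1)}. \label{mu}
\end{equation}
Eq.~(\ref{dv}) becomes
$$
4\prt_1v_2=1+\frac{\vartheta^2/m'-1}{(Y\vartheta-1)^2}.
$$
The number $\vartheta$ is the mean of $\mathrm{dn}^2$ over a period, and by a half-period shift it is also the mean of $m'/\mathrm{dn}^2$. Since $m'\le\mathrm{dn}^2\le1$, this gives $\sqrt{m'}\le\vartheta\le1-m/2$. Consequently
$$
0\le\frac{\vartheta^2}{m'}-1\le\frac{m^2}{4m'},\qquad Y\vartheta-1\ge\frac{1}{\sqrt{m'}}-1\ge\frac{m}{2\sqrt{m'}}.
$$
So $1\le4\prt_1v_2\le2$, which proves (C).

\medskip\noindent{\it Property (D).}
Since $\mu_3<0<\mu_2<\mu_1$, we have $\pi_{13}\le\sigma_1/3<0$ and $\pi_{23}\le\sigma_2/3\le(r_1+2r_2)/3$. Put $Z=r_2-r_4\ge\gamma$. Then $\mu_2\le Z/2$ and $|\mu_3|\ge\gamma/2$, so
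$$
3\pi_{32}=\sigma_3+\frac{2\gamma\mu_2}{\mu_2+|\mu_3|}\le\sigma_3+\frac{2\gamma Z}{Z+\gamma}\le\sigma_3+Z=r_1+2r_2.
$$

\medskip\noindent{\it Property (E).}
The integral $L$ is invariant under a common translation of the $r_j$, so $\sum_j1/\mu_j=0$. Thus $1/\mu_2-1/|\mu_3|$ is bounded on $\mathcal B$. As $\mu_2$ and $\mu_3$ are bounded, they are comparable. Since $\vartheta\ge1/K(m)\ge1/(C\ln(C/\gamma))$, eq.~(\ref{mu}) gives $\mu_2\le C\gamma\ln(C/\gamma)$. Finally, eq.~(\ref{g1}) and (A) give $|g_2-g_3|\le C(\gamma+v_2-v_3)\le C(v_2-v_3)$.

\end{document}
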